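\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lp}{\mathscr{L}}
\newcommand{\hf}{{\mathbf{f}}}
\newcommand{\hg}{{\mathbf{g}}}
\newcommand{\hh}{{\mathbf{h}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Gp}{{\mathcal{G}\cup +}}

\numberwithin{equation}{section}

\begin{document}

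\title[Diagonal classes and Beilinson--Flach elements]
{A short proof of the comparison between diagonal classes and
Beilinson--Flach elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Omil-Pazos and Rivero have expressed the diagonal class of two Hida
families and a weight-one Eisenstein series as a weighted sum of
Beilinson--Flach classes, assuming that a $p$-adic $L$-function is non-zero and
that a Selmer group is torsion-free of rank one. We give a shorter proof. The
classes are compared at classical points, where the relevant local cohomology
group is a line, so the structure of that group over the Iwasawa algebra is
never needed. A determinant computation shows that the torsion-freeness
hypothesis always holds.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In their proof of a conjecture of Perrin-Riou, Bertolini, Darmon and Venerucci
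\cite{BDV} pass from Beilinson--Flach elements to Beilinson--Kato elements by
letting a CM Hida family degenerate to an Eisenstein series of weight one.
Alonso, Omil-Pazos and Rivero \cite{AOR} apply this degeneration to the
diagonal classes of \cite{BSV} and \cite{DR}, and arrive at Beilinson--Flach
elements. This note derives their main theorem from the same reciprocity laws
and interpolation formulae by a more direct argument, and removes one of its
hypotheses.

\subsection{The set-up}

We work in the setting of \cite{AOR}. Fix an odd prime $p$, embeddings of
$\overline{\Q}$ in $\mathbb{C}$ and $\overline{\Q}_p$, and an imaginary
quadratic field $K$ whose character $\eps=\eps_K$ satisfies $\eps(p)=1$. Write
$f=\mathrm{Eis}_1(\eps)$, and $\hf$ for the CM family through the
$p$-stabilization of $f$ (see \cite{BDP}). Let $\hg$ and $\hh$ be residually
irreducible, $p$-distinguished Hida families. Their tame levels $N_g$ and $N_h$
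are coprime, and the product of their characters is $\eps$ times an even power
of the Teichm\"uller character. As in \cite[\S3.2]{AOR}, the local root numbers
of $(\hf,\hg,\hh)$ at the primes dividing the tame levels are $+1$. Fix
crystalline points of $\hg$ and $\hh$, of weights $l_0\geq2$ and $m_0\geq1$.
Since $\eps$ is odd, so is $l_0+m_0$.

The coefficient field $E/\Q_p$, with ring of integers $\cO$, is taken large
enough for $R=\Lambda_\hg\hat\otimes_\cO\Lambda_\hh$ to be a local domain. Let
$F$ be its field of fractions. For an $R$-module $N$ put $N_F=N\otimes_RF$, so
that the rank of $N$ is $\dim_FN_F$. The Galois representations of interest are
\[
\W=\V_\hg\hat\otimes\V_\hh(2-\mathbf{t}_1),\qquad
\V=V_f\otimes_\cO\W,\qquad\text{where }2\mathbf{t}_1=1+\mathbf{l}+\mathbf{m}.
\]
Here $\mathbf{l},\mathbf{m}$ are the weight characters, and $\mathbf{t}_1$
specializes to $(1+l_0+m_0)/2$ at the chosen points. In \cite{AOR}, the objects
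$R$, $\W$, $\V$ are called $\Lambda_{\hg\hh}$, $\V_{\hg\hh}^\dagger$,
$\V_{f\hg\hh}^\dagger$. Global cohomology is that of the maximal extension of
$\Q$ unramified outside a fixed finite set containing $p$, $\infty$ and the
primes dividing the three tame levels.

\subsection{Euler systems and the main theorem}

Two constructions provide classes for these representations, each accompanied
by a $p$-adic $L$-function.
\begin{enumerate}
\item[(A)] The diagonal class $\kappa=\kappa(f,\hg,\hh)\in H^1_\bal(\Q,\V)$ of
\cite{BSV} and \cite{DR} goes with the triple product $p$-adic $L$-function
$\Lp=\mathscr{L}_p^g(f,\hg,\hh)$.
\item[(B)] For $\chi\in\{1,\eps\}$, the Beilinson--Flach class
$\kappa_\chi=\kappa_{\hg,\hh\otimes\chi}$ of \cite{KLZ}, with coefficients in
$\W\otimes\chi$, goes with the Hida--Rankin $p$-adic $L$-function
$L_\chi=L_p\big(\hg,\hh\otimes\chi,\frac{\mathbf{l}+\mathbf{m}-1}{2}\big)$.
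\end{enumerate}
The space $V_f$ has a basis $v_1,v_\eps$ on which $G_\Q$ acts through $1$ and
$\eps$. The weighted Beilinson--Flach class of \cite{AOR} is
\[
\BF=\BF(f,\hg,\hh)=v_1\otimes L_\eps\,\kappa_1+v_\eps\otimes L_1\,\kappa_\eps .
\]
Let $\lambda=\lambda_{N_g}(\hg)\in\Lambda_\hg[1/p]^\times$ be the Atkin--Lehner
pseudo-eigenvalue. The basis $v_1,v_\eps$ and the period
$\Omega=\Omega_{f,\gamma}\in E^\times$ are recalled in \S\ref{subsec:wt1}, and
the Selmer groups in \S\ref{subsec:selmer}.

\begin{theorem}\label{thm:main}
The $R$-module $H^1(\Q,\V)$ is torsion-free. If $\Lp\neq0$ and $H^1_\Gp(\Q,\V)$
has rank one, then $\BF$ lies in the balanced Selmer group and
\[
\lambda\cdot\BF=\Omega\cdot\Lp\cdot\kappa .
\]
\end{theorem}

This is \cite[Thm.~1.1]{AOR} without the hypothesis that $H^1_\Gp(\Q,\V)$ be
torsion-free. As there, the congruence ideal $I_\hg$ is allowed as a
denominator, since it occurs in the $p$-adic $L$-functions and hence in the
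definition of $\BF$.

Besides the factorization $\Lp^2=L_1L_\eps$, the proof consists of three
observations.
\begin{enumerate}
\item[(a)] Torsion in global cohomology would force the residual
representations of $\hg$ and of a twist of $\hh$ to be dual to each other.
Their determinants forbid this, so we may work over $F$.
\item[(b)] Let $\partial$ be restriction at $p$ followed by the projection
$\V_\hg\to\V_\hg^-$. The hypotheses make $\partial$ injective on all of
$H^1(\Q,\V)_F$.
\item[(c)] After applying $\partial$, the identity can be tested at classical
points. There it reduces to a relation between vectors in a line, whose
coordinates are given by the reciprocity laws.
\end{enumerate}

\subsection{Related works}

\begin{itemize}
\item[(1)] {\bf The original proof.} The class $\BF$, the factorization, and
the idea of combining the two reciprocity laws with a rank-one hypothesis are
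due to \cite{AOR}, whose model is \cite{BDV}. The technical part of their proof
shows beforehand that $\BF$ lies in $H^1_\Gp(\Q,\V)$. They construct a
two-variable Perrin-Riou map, prove that its source is torsion-free by a case
analysis of height-one primes and the Ramanujan--Petersson bound, deduce that
the map is injective, and then verify the local condition (statements 5.7, 5.9,
5.10 and 5.14 of \cite{AOR}). None of these four statements is needed here. The
local condition for $\BF$ comes out as a consequence of the identity.

\item[(2)] {\bf Standard tools.} It is well known that $H^1$ is torsion-free
when the residual representation has no invariants. This is proposed as an
additional condition in \cite[Rk.~5.20]{AOR}; the point of (a) is that it
always holds. Testing an identity on a dense set of classical points is also a
standard device, used for instance in \cite{KLZ}. We prove both facts in the
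form required.

\item[(3)] {\bf Other degenerations.} Loeffler and Rivero \cite{LR} compare
Euler systems at critical-slope Eisenstein series. Polo and Rivero \cite{PR}
use the construction of \cite{AOR} as the first of two successive
degenerations. They also give a parallel comparison of Heegner classes with
elliptic units, again assuming that a Selmer module is torsion-free of rank
one.
\end{itemize}

\section{Preliminaries}

\subsection{Big Galois representations}

The module $\V_\hg$ is free of rank two over $\Lambda_\hg$, with determinant
$\chi_g\eps_\cyc^{\mathbf{l}-1}$, where $\chi_g$ is the prime-to-$p$ part of
the character of $\hg$. It has a $G_{\Q_p}$-stable submodule $\V_\hg^+$ with
unramified quotient $\V_\hg^-$, both free of rank one. The same applies to
$\hh$, and $\chi_g\chi_h=\eps$.

\begin{lemma}\label{lem:torsion}
For $\chi\in\{1,\eps\}$, the $R$-module $H^1(\Q,\W\otimes\chi)$ is
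torsion-free.
\end{lemma}

\begin{proof}
Write $M=\W\otimes\chi=A\otimes_RB$, where $A$ and $B$ are $\V_\hg$ and
$\V_\hh(2-\mathbf{t}_1)\otimes\chi$ with scalars extended to $R$. Then
\[
\det A\cdot\det B
=\eps\,\eps_\cyc^{(\mathbf{l}-1)+(\mathbf{m}-1)+(4-2\mathbf{t}_1)}
=\eps\,\eps_\cyc .
\]
Let a bar denote reduction modulo the maximal ideal $\mathfrak{m}$ of $R$. A
non-zero invariant of $\bar M$ is a non-zero equivariant map
$\bar A^\vee\to\bar B$, hence an isomorphism by irreducibility. It would
therefore give $\eps\,\eps_\cyc\equiv1\pmod{\mathfrak{m}}$. This fails on
inertia at $p$, because $p$ is odd and unramified in $K$. So $\bar M$ has no
non-zero invariants.

For $0\neq r\in R$, the $\mathfrak{m}$-adic filtration of $M/rM$ is separated
and its graded pieces are sums of copies of $\bar M$, so $M/rM$ has no non-zero
invariants either. Now let $u$ be a cocycle with $ru(\sigma)=(\sigma-1)x$ for
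some $x\in M$. Then $x$ is invariant modulo $r$, so $x\in rM$ and $u$ is a
coboundary.
\end{proof}

\subsection{The weight-one Eisenstein series}\label{subsec:wt1}

The representation $\V_\hf$ is induced from a character of $G_K$ \cite{BSTW}.
Fix an isomorphism $\gamma$ with the induced module, as in \cite[\S2.4]{AOR}.
In weight one it gives a basis $v^+,v^-$ of $V_f$, fixed by $G_K$ and exchanged
by complex conjugation, with $V_f^+=Ev^+$. By definition,
\[
v_1=v^++v^-,\qquad v_\eps=v^+-v^-,\qquad
\Omega=2\langle v^+,\omega_f\rangle,
\]
where $\omega_f$ is the weight-one specialization of the differential attached
to $\hf$. Since $p$ splits in $K$, the group $G_{\Q_p}$ acts trivially on
$V_f$.

\subsection{Classical points}

Let $\cX$ be the set of pairs $P=(y,z)$ of crystalline points of $\hg$ and
$\hh$ whose weights satisfy
\[
(l,m)\equiv(l_0,m_0)\pmod{2(p-1)},\qquad m\geq3,\qquad l\geq m+3 .
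\]
Given $P$, put $c=(l+m-1)/2$. Let $g$ and $h$ be the corresponding newforms of
levels $N_g$ and $N_h$, with Hecke roots $\alpha_g,\beta_g$ and
$\alpha_h,\beta_h$ at $p$, where $\alpha_g$ and $\alpha_h$ are units. Then
$\W$ specializes to $V_g\otimes V_h(1-c)$, and
\begin{equation}\label{eq:centre}
\alpha_g\beta_g\alpha_h\beta_h=p^{2c-1},\qquad c-m=l-c-1\geq1 .
\end{equation}

No non-zero $r\in R$ vanishes on all of $\cX$. Indeed, $R$ is a domain finite
over $\Z_p[[X,Y]]$, so $r$ divides a non-zero power series. There are
infinitely many admissible $m$, and infinitely many $l$ for each, so by
Weierstrass preparation in each variable this series cannot vanish at all
admissible weights.

By \emph{almost all} $P$ we mean all $P\in\cX$ outside the zero locus of some
non-zero element of $R$. An element of $F$, or a cohomology class with a
denominator in $R$, can be specialized at almost all $P$. Specialization of
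modules and classes is denoted by a subscript $P$.

\begin{lemma}\label{lem:density}
Let $M$ be a finite free $R$-module with a continuous action of $G_{\Q_p}$. If
$b\in H^1(\Q_p,M)_F$ satisfies $b_P=0$ for almost all $P$, then $b=0$.
\end{lemma}

\begin{proof}
After scaling, $b$ is the class of a cocycle $u$ with values in $M$. In a basis
of $M$, the conditions $(\sigma-1)x=u(\sigma)$, for $\sigma\in G_{\Q_p}$, form
a system of linear equations over $R$ in the finitely many coordinates of $x$.
We must show that it has a solution over $F$. If not, some finite $R$-linear
combination of the equations reads $0=r$ with $r\neq0$. The specialized system
is solvable whenever $b_P=0$, so $r(P)=0$ for almost all $P$, a contradiction.
\end{proof}

\section{$p$-adic $L$-functions}\label{sec:Lfunctions}

We quote the two interpolation formulae at points of $\cX$. Let
$\langle g,g\rangle$ be the Petersson norm of \cite{KLZ}, put
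$\Gamma_{\mathbb{C}}(s)=2(2\pi)^{-s}\Gamma(s)$, and set
\[
\mathcal{E}_P=
\frac{(1-\beta_g\alpha_hp^{-c})^2\,(1-\beta_g\beta_hp^{-c})^2}
{(1-\beta_g/\alpha_g)\,(1-\beta_g/(p\alpha_g))\,\langle g,g\rangle}.
\]

\begin{theorem}[Hida]\label{thm:hida}
For $\chi\in\{1,\eps\}$ and almost all $P$,
\[
L_\chi(P)=\mathcal{E}_P\cdot
\frac{\Gamma(c)\,\Gamma(l-c)}{\pi^l\,(-i)^{l-m}\,2^{2l-1}}\cdot
L(g,h\otimes\chi,c).
\]
\end{theorem}

\begin{proof}
Take $s=c$ in the formula of \cite{Hi}, as stated in
\cite[\S2.7 and Thm.~7.7.2]{KLZ}. By \eqref{eq:centre}, its four Euler factors
agree in pairs. They do not depend on $\chi$ because $\chi(p)=1$.
\end{proof}

\begin{theorem}[Hsieh]\label{thm:hsieh}
The function $\Lp$ lies in $I_\hg^{-1}R[1/p]$, and for almost all $P$,
\[
\Lp(P)^2=\mathcal{E}_P^2\cdot
\frac{\Gamma_{\mathbb{C}}(c)^2\,\Gamma_{\mathbb{C}}(l-c)^2}
{i^{2l}\,(-2i)^{2l+2}}\cdot L(f,g,h,c).
\]
\end{theorem}

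\begin{proof}
Take $\hg$ as the dominant family in \cite[Thm.~A]{Hs}, divide by the generator
of $I_\hg$ chosen there, and evaluate at weights $(1,l,m)$, where
$\alpha_f=\beta_f=1$. Hsieh's set $\Sigma_{\mathrm{exc}}$ is empty, since no
two of the three families are supercuspidal at the same prime.
\end{proof}

\begin{remark}\label{rk:conventions}
These formulae are the analytic input of \cite{AOR} as well. We spell out how
they are to be read.
\begin{enumerate}
\item[(i)] Theorem~A of \cite{Hs} is phrased for weights at least two. We quote
it with the classical weight-one point of $\hf$ included, as
\cite[Thm.~3.6]{AOR} does, and do not reprove it.
\item[(ii)] Both formulae use the same Petersson norm. Passing to it from the
norm of \cite{Hs} rescales the test vector by a fixed rational number. The
archimedean constant is taken from \cite{Hs}; the one displayed in
\cite[Thm.~3.6]{AOR} differs from it, up to sign, by powers of $2$ and $\pi$.
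\item[(iii)] The complex $L$-functions carry all their finite Euler factors, as
the use of Artin formalism in \cite{AOR} requires. The Dirichlet series of
\cite{KLZ} has this property for forms of coprime levels. If a prime dividing
$N_g$ ramifies in $K$, then $L_\eps$ and $\kappa_\eps$ are both understood with
the missing factors restored (see also \cite{CH}).
\end{enumerate}
\end{remark}

\section{Families of cohomology classes}

\subsection{Selmer conditions}\label{subsec:selmer}

Consider the $G_{\Q_p}$-modules
\[
\UU=\V_\hg^-\hat\otimes\V_\hh^+(2-\mathbf{t}_1)\ \subset\
\W^-=\V_\hg^-\hat\otimes\V_\hh(2-\mathbf{t}_1).
\]
The quotient $\W^-/\UU$ is given by a non-trivial character with values in the
domain $R$. It has no non-zero invariants, so
$H^1(\Q_p,\UU)\subset H^1(\Q_p,\W^-)$. Restriction at $p$ and the projection
$\W\to\W^-$ define
\[
\partial\colon H^1(\Q,\V)\longrightarrow V_f\otimes H^1(\Q_p,\W^-),
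\]
and likewise $\partial\colon H^1(\Q,\W\otimes\chi)\to H^1(\Q_p,\W^-)$, with
$\partial(v_\chi\otimes b)=v_\chi\otimes\partial b$.

The balanced Selmer group $H^1_\bal(\Q,\V)$ is the kernel of
$H^1(\Q,\V)\to H^1(\Q_p,\V/\mathscr{F}^2\V)$, where
\[
\mathscr{F}^2\V=\big(V_f\otimes\V_\hg^+\hat\otimes\V_\hh^+
+V_f^+\otimes\V_\hg\hat\otimes\V_\hh^+
+V_f^+\otimes\V_\hg^+\hat\otimes\V_\hh\big)(2-\mathbf{t}_1).
\]
The group $H^1_\Gp(\Q,\V)$ is defined in the same way from the larger submodule
$\mathscr{F}^2\V+V_f\otimes\V_\hg^+\hat\otimes\V_\hh(2-\mathbf{t}_1)$. This
submodule is the inverse image of $V_f^+\otimes\UU$ under
$\V\to V_f\otimes\W^-$, so
\begin{equation}\label{eq:selmer}
H^1_\bal(\Q,\V)\ \subset\ H^1_\Gp(\Q,\V)
=\partial^{-1}\big(V_f^+\otimes H^1(\Q_p,\UU)\big).
\end{equation}

\subsection{Beilinson--Flach classes}

For an integer $d>1$ prime to $6pN_gN_h$, Kings, Loeffler and Zerbes attach a
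three-variable class to $(\hg,\hh\otimes\chi)$ in \cite[Def.~8.1.1]{KLZ}. The
class $\kappa_\chi$ is its restriction to the plane
$2\mathbf{s}=\mathbf{l}+\mathbf{m}-1$, multiplied by
$(-1)^{\mathbf{s}}/(d^2-\eps\chi(d)d)$. As in \cite[\S5.2]{AOR}, we identify
$\V_{\hh\otimes\eps}$ with $\V_\hh\otimes\eps$ so that the differentials
$\omega_{\hh\otimes\eps}$ and $\omega_\hh$ correspond.

Below, $\exp^*$ is the Bloch--Kato dual exponential, and $\eta_g^\alpha$ and
$\omega_h$ are the specializations at $P$ of the differentials of
\cite[\S10]{KLZ}. Note that $\alpha_g\beta_h\neq p^c$, since the left side has
valuation $m-1<c$.

\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm:klz}
The class $a_\chi=\partial\kappa_\chi$ lies in $H^1(\Q_p,\UU)_F$, and for
almost all $P$,
\[
\frac{1-p^{c-1}/(\alpha_g\beta_h)}{1-\alpha_g\beta_hp^{-c}}\,(c-m)!\,
\big\langle\exp^*(a_{\chi,P}),\,\eta_g^\alpha\otimes\omega_h\big\rangle
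=\frac{L_\chi(P)}{\lambda(P)} .
\]
\end{theorem}

\begin{proof}
The first claim is \cite[Prop.~8.1.7]{KLZ}. The second is the three-variable
reciprocity law \cite[Thm.~B]{KLZ}, evaluated at the point $(y,z,c)$ by means
of \cite[Thm.~8.2.8 and Prop.~10.1.1]{KLZ}.
\end{proof}

\subsection{Diagonal cycles}

The class $\kappa$ is the specialization at $f$ of the three-variable diagonal
class of \cite{BSV} and \cite{DR}, formed with the test vectors that define
$\Lp$. That class is balanced, so \eqref{eq:selmer} allows us to write
\[
\partial\kappa=v^+\otimes a,\qquad a\in H^1(\Q_p,\UU)[1/p].
\]

\begin{theorem}[Bertolini--Seveso--Venerucci, Darmon--Rotger]\label{thm:bsv}
For almost all $P$,
\[
\frac{1-\beta_g\alpha_hp^{-c}}{1-\alpha_g\beta_hp^{-c}}\,(l-c-1)!\,
\big\langle\exp^*(v^+\otimes a_P),\,
\omega_f\otimes\eta_g^\alpha\otimes\omega_h\big\rangle=\Lp(P).
\]
\end{theorem}

\begin{proof}
Evaluate the three-variable reciprocity law (\cite[Thm.~A]{BSV},
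\cite[Thm.~5.1]{DR}) at the point $(f,y,z)$ by means of
\cite[Prop.~7.3]{BSV}, with $\alpha_f=\beta_f=1$.
\end{proof}

\section{Comparison of classes}

\subsection{Artin formalism}

The following is \cite[Prop.~5.2]{AOR}. We give the same argument, with the
constants written out.

\begin{proposition}\label{prop:factorization}
One has $\Lp^2=L_1L_\eps$.
\end{proposition}

\begin{proof}
Since $V_f\cong1\oplus\eps$, we have
$L(f,g,h,c)=L(g,h,c)\,L(g,h\otimes\eps,c)$. Since $l-m$ is odd, the fraction in
Theorem~\ref{thm:hsieh} and the square of the fraction in
Theorem~\ref{thm:hida} are both equal to
$-2^{2-4l}\pi^{-2l}\,\Gamma(c)^2\,\Gamma(l-c)^2$. Thus the two sides agree at
almost all $P$, and hence in $F$.
\end{proof}

\subsection{The local comparison}

\begin{proposition}\label{prop:local}
Suppose that $\Lp\neq0$. Then, in $H^1(\Q_p,\UU)_F$, the class $a$ is non-zero
and
\[
2\lambda\Lp\cdot a_\chi=\Omega L_\chi\cdot a
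\qquad\text{for }\chi\in\{1,\eps\}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:centre}, the scalars in front of the pairings in
Theorems~\ref{thm:klz} and~\ref{thm:bsv} are equal. Let $\ell_P$ be this scalar
times $\langle\exp^*(\cdot),\eta_g^\alpha\otimes\omega_h\rangle$, a linear form
on $H^1(\Q_p,\UU_P)$. As $G_{\Q_p}$ fixes $v^+$, the factor
$\langle v^+,\omega_f\rangle=\Omega/2$ comes out of the pairing in
Theorem~\ref{thm:bsv}, and the two theorems read
\begin{equation}\label{eq:coordinates}
\ell_P(a_{\chi,P})=L_\chi(P)/\lambda(P),\qquad
\ell_P(a_P)=2\Lp(P)/\Omega .
\end{equation}
For almost all $P$ we have $\Lp(P)\neq0$, so $\ell_P\neq0$ and $a_P\neq0$. In
particular $a$ is non-zero over $F$.

The representation $\UU_P$ is an unramified twist of $\eps_\cyc^{m-c}$ with
$m-c\leq-1$, so it is neither the trivial nor the cyclotomic character. By
Tate's local duality its $H^0$ and $H^2$ vanish, and the local Euler
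characteristic formula shows that $H^1(\Q_p,\UU_P)$ is one-dimensional. Hence
$\ell_P$ is injective for almost all $P$. By \eqref{eq:coordinates}, it kills
the specialization of $2\lambda\Lp a_\chi-\Omega L_\chi a$, so this class is
zero by Lemma~\ref{lem:density}.
\end{proof}

\subsection{The global comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The module $H^1(\Q,\V)$ is the direct sum of the two modules
$H^1(\Q,\W\otimes\chi)[1/p]$, so it is torsion-free by
Lemma~\ref{lem:torsion}. It therefore suffices to prove the identity in
$H^1(\Q,\V)_F$.

By \eqref{eq:selmer}, the kernel of $\partial$ on $H^1(\Q,\V)_F$ is contained
in the line $H^1_\Gp(\Q,\V)_F$. This line contains $\kappa$, and
$\partial\kappa=v^+\otimes a\neq0$ by Proposition~\ref{prop:local}. So
$\partial$ is injective on $H^1(\Q,\V)_F$. The same proposition and the
relation $v_1+v_\eps=2v^+$ give
\[
\lambda\Lp\cdot\partial\BF
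=\lambda\Lp\,(v_1\otimes L_\eps a_1+v_\eps\otimes L_1a_\eps)
=\tfrac12\,\Omega L_1L_\eps\,(v_1+v_\eps)\otimes a
=\Omega L_1L_\eps\cdot\partial\kappa .
\]
Consequently
\begin{equation}\label{eq:homogeneous}
\lambda\Lp\cdot\BF=\Omega L_1L_\eps\cdot\kappa .
\end{equation}
Substituting $L_1L_\eps=\Lp^2$ and dividing by $\Lp$ yields
$\lambda\cdot\BF=\Omega\cdot\Lp\cdot\kappa$. Finally, $\kappa$ is balanced and
$\lambda^{-1}\Omega\Lp\in I_\hg^{-1}R[1/p]$, so $\BF$ is balanced as well.
\end{proof}

\begin{remark}
The proof of \eqref{eq:homogeneous} does not use the interpolation formulae of
\S\ref{sec:Lfunctions}. Moreover, \eqref{eq:homogeneous} is unchanged when any
of the pairs $(\kappa,\Lp)$, $(\kappa_1,L_1)$, $(\kappa_\eps,L_\eps)$ is
multiplied by an element of $F^\times$. The points listed in
Remark~\ref{rk:conventions} thus matter only for
Proposition~\ref{prop:factorization}.
\end{remark}

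\begin{remark}
The proof of Lemma~\ref{lem:torsion} works over any quotient of $R$ by a prime
ideal. Hence both torsion-freeness hypotheses in the exceptional-zero
comparison \cite[Thm.~1.6]{AOR} are also automatic.
\end{remark}

\end{document}
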